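\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tos}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{On the exact surjectivity of perturbations of maximal monotone
  operators in non-reflexive Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Marques Alves and Svaiter characterized maximal monotone operators of
  type NI by range conditions involving either a closure or all the
  enlargements $J_\eps$ of the duality mapping. We show that neither is
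  needed. In every Banach space, $J_\eps$ contains a maximal monotone
  operator $K$ such that a monotone operator $T$ is maximal monotone of
  type NI if and only if $T(\cdot+z_0)+K$ is onto for all $z_0$. The
  resolvents are single-valued and norm continuous. In subspaces of weakly
  compactly generated spaces, a second construction reduces the criterion
  to the single equation $R(T+K)=X^*$; in $\ell^\infty$ this is
  impossible. We also show that every non-reflexive space carries a
  maximal monotone operator which is not of type NI.
\end{abstract}

\section{Introduction}

Throughout, $X\neq\{0\}$ is a real Banach space, regarded as a subspace of
its bidual $X^{**}$. All norms are written $\norm{\cdot}$, and
$\inner{x^{**}}{x^*}$ is the value of $x^{**}\in X^{**}$ at $x^*\in X^*$.
An operator $T:X\tos X^*$ is identified with its graph, and $D(T)$, $R(T)$
are its domain and range. It is \emph{closed} if its graph is norm closed.
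A pair $(x^{**},x^*)\in X^{**}\times X^*$ is \emph{monotonically related}
to $T$ if
\[
  \inner{y-x^{**}}{y^*-x^*}\geq 0,\qquad \forall (y,y^*)\in T.
\]
The operator $T$ is \emph{monotone} if each of its points is monotonically
related to it. It is \emph{maximal monotone} if, in addition, no other
point of $X\times X^*$ is.

For $(x^{**},x^*)\in X^{**}\times X^*$ put
\begin{equation}\label{eq:r}
  r(x^{**},x^*)=\frac12\norm{x^{**}}^2+\frac12\norm{x^*}^2
  -\inner{x^{**}}{x^*}\;\geq\;\frac12\left(\norm{x^{**}}-\norm{x^*}\right)^2.
\end{equation}
The \emph{duality mapping} and its enlargement, due to Gossez~\cite{Gos71},
are given for $x\in X$ and $\eps>0$ by
\[
  J(x)=\{x^*\;|\;r(x,x^*)=0\},\qquad
  J_\eps(x)=\{x^*\;|\;r(x,x^*)\leq\eps\}.
\]

By the theorem of Minty and Rockafellar~\cite{Min62,Roc70}, a monotone
operator $T$ in a \emph{reflexive} space is maximal exactly when
\begin{equation}\label{eq:rock}
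  R(T(\cdot+z_0)+J)=X^*,\qquad\forall z_0\in X.
\end{equation}
If $X$ is also smooth and strictly convex, $z_0=0$ is enough. In a
non-reflexive space \eqref{eq:rock} fails even for $T=0$, by James'
theorem~\cite{Jam64a}. Marques Alves and Svaiter~\cite{MAS11} obtained
approximate versions of \eqref{eq:rock} for closed operators, and showed
that they characterize the maximal monotone operators of type NI.

We prove that the exact statement holds for this class in every Banach
space, once $J$ is replaced by a suitable maximal monotone operator
$K\subset J_\eps$ (Theorem~\ref{th:main}). One operator $K$ serves for all
monotone $T$, closed or not. We then remove the translations in subspaces
of weakly compactly generated spaces, in particular in all separable spaces
(Theorem~\ref{th:minty}), and show that they cannot be removed in general
(Proposition~\ref{pr:card}). Finally, the restriction to type NI is
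unavoidable in every non-reflexive space (Theorem~\ref{th:refl}).

\section{Basic definitions and known results}
\label{sec:pr}

For a nonempty $T:X\tos X^*$ define
$\nu_T:X^{**}\times X^*\to[-\infty,\infty)$ by
\[
  \nu_T(x^{**},x^*)=\inf_{(y,y^*)\in T}\inner{y-x^{**}}{y^*-x^*}.
\]

\begin{definition}[Simons~\cite{Sim96}]
  A maximal monotone operator $T$ is of type NI if $\nu_T\leq0$ on
  $X^{**}\times X^*$.
\end{definition}

This class is stable under translations and under multiplication by
positive scalars. It contains $X\times\{0\}$ and each $\{z\}\times X^*$, as
one checks directly. It coincides with Gossez's type (D)~\cite{MAS10} and
with the class of closed monotone quasidense operators of
Simons~\cite{Sim16}. The result to be improved is the following; it is not
used in our proofs.

\begin{theorem}[Marques Alves and Svaiter~\cite{MAS11}]\label{th:mas}
  A closed monotone operator $T:X\tos X^*$ is maximal monotone of type NI
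  if and only if any one of these conditions holds:
  \begin{enumerate}
  \item $\overline{R(T(\cdot+z_0)+J)}=X^*$ for all $z_0\in X$,
  \item $\overline{R(T(\cdot+z_0)+J_\eps)}=X^*$ for all $\eps>0$, $z_0\in X$,
  \item $R(T(\cdot+z_0)+J_\eps)=X^*$ for all $\eps>0$, $z_0\in X$.
  \end{enumerate}
\end{theorem}

Rocco and Mart\'inez-Legaz~\cite{RML11} studied surjectivity for operators
of type (D) with $J$ replaced by more general operators, under conditions
on Fitzpatrick functions. Recent work such as~\cite{Yan26a} still uses
approximate solutions, since the resolvent inclusion for $J$ may have no
exact one.

The closest exact results known to us are those of Yao~\cite{Yao14}.
Following Bauschke and Simons~\cite{BS99}, a monotone operator is called
\emph{ultramaximal} if it contains every point of $X^{**}\times X^*$ which
is monotonically related to it. Yao proved that ultramaximality survives
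the addition of an operator of type NI, under a constraint qualification,
and that coercive ultramaximal operators are onto. To perturb \emph{all}
operators of type NI in this way, one needs an ultramaximal operator with
full domain. Yao showed that no subdifferential is such an operator in a
non-reflexive space. He asked whether an ultramaximal operator whose domain
has nonempty interior forces reflexivity~\cite[Problem~3.22]{Yao14}.
Corollary~\ref{cr:ultra} gives a negative answer.

Maximal monotone operators which are not of type NI were first found by
Gossez in $\ell^1$~\cite{Gos72}. They are known to exist in spaces
containing $\ell^1$, $c_0$, James' space or its dual~\cite{BuSv,BBWY12}.
Borwein and Yao~\cite[Section~1.1]{BY13} suggested that they exist in every
non-reflexive space, and Theorem~\ref{th:refl} confirms this. The known
examples, like Yang's counterexample to the sum conjecture~\cite{Yan26b},
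exploit the identity
\begin{equation}\label{eq:tri}
  \sum_{u}h_u\sum_{v\preceq u}h_v
  =\frac12\Big(\sum_u h_u\Big)^2+\frac12\sum_u h_u^2,
\end{equation}
valid for an absolutely summable real family on a linearly ordered set. We
borrow this triangular mechanism and use it to produce surjectivity.

We need three classical results. The first is a finite form of the
Debrunner--Flor theorem. Short proofs of the first two are recalled in
Appendix~\ref{ap:a}.

\begin{theorem}[\cite{DF64}]\label{th:df}
  Let $F\subset X\times X^*$ be finite, nonempty and monotone.
  \begin{enumerate}
  \item If $\phi:X\to X^*$ is norm-to-weak$^*$ continuous, then some pair
    $(x,\phi(x))$ is monotonically related to $F$.
  \item If $\psi:X^*\to X$ is norm continuous, then some pair
    $(\psi(x^*),x^*)$ is monotonically related to $F$.
  \end{enumerate}
\end{theorem}

\begin{theorem}[\cite{Jam64b}]\label{th:james}
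  If $X$ is not reflexive, there are bounded sequences $(x_n)$ in $X$ and
  $(f_n)$ in $X^*$ with $\inner{x_n}{f_m}=1$ for $m\leq n$ and
  $\inner{x_n}{f_m}=0$ for $m>n$.
\end{theorem}

A Banach space is \emph{weakly compactly generated} (WCG) if it is the
closed linear span of a weakly compact set, which may be taken convex and
symmetric. Separable spaces and reflexive spaces are WCG.

\begin{theorem}[see {\cite[Chapter VII]{DGZ93}}]\label{th:renorm}
  A WCG space has an equivalent norm which is locally uniformly convex and
  G\^ateaux differentiable away from the origin.
\end{theorem}

Finally, we record two properties of the function $r$. For every
$x^{**}\in X^{**}$ we have $\inf_{w^*}r(x^{**},w^*)=0$. Moreover,
expanding \eqref{eq:r} gives
\begin{equation}\label{eq:four}
  \inner{x-x^{**}}{x^*-w^*}
  =r(x,w^*)+r(x^{**},x^*)-r(x,x^*)-r(x^{**},w^*).
\end{equation}

\section{Exact surjectivity in arbitrary Banach spaces}
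\label{sec:sp}

Two simple facts about $\nu_T$ will allow us to pass from surjectivity to
type NI.

\begin{proposition}\label{pr:nu}
  Let $T,K:X\tos X^*$ be nonempty, $x^{**}\in X^{**}$ and $x^*\in X^*$.
  \begin{enumerate}
  \item If $R(T+K)=X^*$, then
    $\nu_T(x^{**},x^*)+\nu_K(x^{**},w^*)\leq0$ for all $w^*\in X^*$.
  \item If $T$ is monotone, $\nu:=\nu_T(x^{**},x^*)>0$ and $0<t<1$, then
    there is $(y,y^*)\in T$ with
    \[
      \nu_T\big((1-t)y+tx^{**},\,(1-t)y^*+tx^*\big)\geq t^2\nu/2 .
    \]
  \end{enumerate}
\end{proposition}
\begin{proof}
  For item 1, write $x^*+w^*=y^*+k$ with $y^*\in T(y)$ and $k\in K(y)$. The
  numbers $\inner{y-x^{**}}{y^*-x^*}$ and $\inner{y-x^{**}}{k-w^*}$ add up
  to zero.

  For item 2, let $q$ be the duality product, viewed as a quadratic form on
  $X^{**}\times X^*$, and let $b=(x^{**},x^*)$. Choose $a\in T$ with
  $q(a-b)\leq(1+t/2)\nu$. For every $c\in T$,
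  \begin{align*}
    q\big(c-(1-t)a-tb\big)&=(1-t)q(c-a)+tq(c-b)-t(1-t)q(a-b)\\
    &\geq t\nu-t(1-t)(1+t/2)\nu\;\geq\; t^2\nu/2. \qedhere
  \end{align*}
\end{proof}

Next we list the properties of a perturbation which yield surjectivity. The
last one is a bidual form of Browder's condition $(S)_+$~\cite{Bro76}.

\begin{definition}\label{df:adm}
  An operator $K:X\tos X^*$ is \emph{admissible} if:
  \begin{description}
  \item[A1] $\inner{x-y}{x^*-y^*}>0$ whenever $(x,x^*),(y,y^*)\in K$ and
    $x\neq y$;
  \item[A2] $K$ is a norm-to-weak$^*$ continuous map defined on all of $X$,
    or $K^{-1}$ is a norm continuous map defined on all of $X^*$;
  \item[A3] for each $C>0$, the set of $(x,x^*)\in K$ with
    $\inner{x}{x^*}\leq C(1+\norm{x}+\norm{x^*})$ is bounded;
  \item[A4] if $(x_i,x_i^*)$ is a bounded net in $K$ such that
    $x_i\to x^{**}$ weak$^*$ in $X^{**}$, $x_i^*\to x^*$ weak$^*$ in $X^*$
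    and $\limsup\inner{x_i}{x_i^*}\leq\inner{x^{**}}{x^*}$, then
    $x^{**}\in X$, $\norm{x_i-x^{**}}\to0$ and $(x^{**},x^*)\in K$.
  \end{description}
\end{definition}

\begin{lemma}\label{lm:onto}
  Let $K$ be admissible and let $T$ be maximal monotone of type NI. Then
  $R(T+K)=X^*$, and $(T+K)^{-1}:X^*\to X$ is single-valued and norm
  continuous. In particular, $D(K)=X$.
\end{lemma}
\begin{proof}
  Let $(x_i,k_i)$ be a net in $K$ and let $z_i^*\to z^*$ in norm. Suppose
  that each $(y,y^*)\in T$ eventually satisfies
  \begin{equation}\label{eq:event}
    \inner{y-x_i}{y^*-z_i^*+k_i}\geq0 .
  \end{equation}
  We claim that a subnet of $(x_i)$ converges in norm to a point $x$ with
  $z^*\in(T+K)(x)$.

  By A3 and \eqref{eq:event} for one fixed $(y,y^*)$, the net $(x_i,k_i)$
  is eventually bounded. Pass to a bounded subnet along which
  $x_i\to x^{**}$ and $k_i\to k$ weak$^*$, and $\inner{x_i}{k_i}\to\ell$.
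  The limit of \eqref{eq:event} is
  \begin{equation}\label{eq:lim}
    \inner{y-x^{**}}{y^*-(z^*-k)}\geq\ell-\inner{x^{**}}{k},
    \qquad\forall(y,y^*)\in T.
  \end{equation}
  As $T$ is of type NI, $\ell\leq\inner{x^{**}}{k}$. By A4, $x_i$ converges
  in norm to $x:=x^{**}\in X$, and $k\in K(x)$. Hence $\ell=\inner{x}{k}$.
  Now \eqref{eq:lim} and the maximality of $T$ give $z^*-k\in T(x)$, which
  proves the claim.

  Fix $z^*\in X^*$. According to the case of A2 which holds, apply
  Theorem~\ref{th:df} with $\phi(x)=z^*-K(x)$ or with
  $\psi(x^*)=K^{-1}(z^*-x^*)$. For each finite nonempty $F\subset T$ we
  obtain $(x_F,k_F)\in K$ such that $(x_F,z^*-k_F)$ is monotonically
  related to $F$. Ordering the sets $F$ by inclusion and using the claim,
  we find $z^*\in R(T+K)$.

  If $z^*-k_j\in T(x_j)$ and $k_j\in K(x_j)$ for $j=1,2$, then
  $\inner{x_1-x_2}{k_1-k_2}\leq0$, so $x_1=x_2$ by A1. Thus $(T+K)^{-1}$ is
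  single-valued. Let $z_n^*\to z^*$ and $x_n=(T+K)^{-1}(z_n^*)$, and choose
  $k_n\in K(x_n)$ with $z_n^*-k_n\in T(x_n)$. Then \eqref{eq:event} holds
  for all $n$, so every subsequence of $(x_n)$ has a subnet converging to
  $(T+K)^{-1}(z^*)$. This proves continuity. The last assertion follows by
  taking $T=\{z\}\times X^*$.
\end{proof}

We come to the main construction. The equation $r(u,x^*)=0$ may have no
solution $u\in X$. For each tolerance we take the \emph{first} approximate
solution in a well-ordering of $X$, and then we average over the tolerance.

\begin{lemma}\label{lm:S}
  Let $0<\eps\leq1/2$. There is a monotone map $S:X^*\to X$ such that:
  \begin{enumerate}
  \item $r(Sx^*,x^*)\leq\eps/(1+\norm{x^*})$ for all $x^*$;
  \item $\inner{Sx^*-Sy^*}{x^*-y^*}>0$ whenever $Sx^*\neq Sy^*$;
  \item $S0=0$, and $\inner{Sx^*}{x^*}>0$ whenever $x^*\neq0$;
  \item if $(y_i^*)$ is a bounded net and
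    $\limsup\inner{Sy_i^*-Sx^*}{y_i^*-x^*}\leq0$, then
    $\norm{Sy_i^*-Sx^*}\to0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Choose a well-ordering $\preceq$ of $X$ in which $0$ is the least element
  and each ball $I_n=\{u\;|\;\norm{u}<n+1\}$, $n=0,1,\dots$, is an initial
  segment. Put
  \[
    c(u)=\frac{\eps}{\lfloor\norm{u}\rfloor+3},\qquad
    s_u(x^*)=\frac{r(u,x^*)}{c(u)} .
  \]
  On the sphere $\norm{u}=\norm{x^*}$ the function $c$ is constant and
  $r(\cdot,x^*)$ has infimum $0$. So, for $0<t<1$, there is a least $u$
  with $s_u(x^*)<t$. The set of those $t$ for which this least element is a
  given $u$ is the interval
  \[
    L_u(x^*)=\{t\in(0,1)\;|\;s_u(x^*)<t\leq s_v(x^*)
    \text{ for all }v\prec u\}.
  \]
  Let $w_u(x^*)$ be its length. These intervals partition $(0,1)$, and each
  nonempty one has positive length. Hence only countably many are nonempty,
  and $\sum_u w_u(x^*)=1$.

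  If $w_u(x^*)>0$, then $r(u,x^*)<c(u)<1/2$. By \eqref{eq:r},
  \begin{equation}\label{eq:supp}
    \big|\,\norm{u}-\norm{x^*}\,\big|<1,\qquad\text{and so}\qquad
    r(u,x^*)<\frac{\eps}{\norm{u}+2}\leq\frac{\eps}{1+\norm{x^*}} .
  \end{equation}
  Therefore the series
  \[
    Sx^*=\sum_{u\in X}w_u(x^*)\,u
  \]
  converges absolutely. Item 1 follows from \eqref{eq:supp} and the
  convexity and continuity of $r(\cdot,x^*)$.

  Let $F_u(x^*)=\sum_{v\preceq u}w_v(x^*)$. This is the length of the set
  of $t\in(0,1)$ with $t>\inf_{v\preceq u}s_v(x^*)$. Thus
  \[
    1-F_u(x^*)=\min\Big\{1,\inf_{v\preceq u}s_v(x^*)\Big\}\leq s_u(x^*),
  \]
  with equality when $L_u(x^*)$ is nonempty. In other words,
  \begin{equation}\label{eq:compl}
    r(u,x^*)=c(u)\big(1-F_u(x^*)\big)+g_u(x^*),\qquad
    g_u(x^*)\geq0,\qquad w_u(x^*)g_u(x^*)=0 .
  \end{equation}

  Take $x^*,y^*\in X^*$ and set $h_u=w_u(x^*)-w_u(y^*)$. All the sums below
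  converge absolutely, because $(h_u)$ is summable and has bounded support.
  The difference $r(u,y^*)-r(u,x^*)$ equals $\inner{u}{x^*-y^*}$ plus a
  term independent of $u$, and $\sum_u h_u=0$. Using \eqref{eq:compl},
  \begin{align*}
    \inner{Sx^*-Sy^*}{x^*-y^*}
    &=\sum_u h_u\big(r(u,y^*)-r(u,x^*)\big)\\
    &=\sum_u c(u)h_u\sum_{v\preceq u}h_v
      +\sum_u\big(w_u(x^*)g_u(y^*)+w_u(y^*)g_u(x^*)\big).
  \end{align*}
  The last sum is nonnegative. To treat the other one, note that
  $c=\sum_{n\geq0}\lambda_n\mathbf{1}_{I_n}$ with
  $\lambda_n=\frac{\eps}{n+3}-\frac{\eps}{n+4}>0$. Applying \eqref{eq:tri}
  on each initial segment $I_n$, we obtain
  \begin{equation}\label{eq:key}
    \inner{Sx^*-Sy^*}{x^*-y^*}\geq
    \frac12\sum_u c(u)\big(w_u(x^*)-w_u(y^*)\big)^2 .
  \end{equation}
  This proves that $S$ is monotone, and also item 2.

  As $0$ is the least element and $s_0(0)=0$, we have $w_0(0)=1$ and
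  $S0=0$. If $\inner{Sx^*}{x^*}\leq0$, then \eqref{eq:key} with $y^*=0$
  gives $w_0(x^*)=1$. By \eqref{eq:compl}, $r(0,x^*)=0$, that is, $x^*=0$.
  This is item 3.

  For item 4, let $M$ bound $\norm{x^*}$ and all $\norm{y_i^*}$. By
  \eqref{eq:key}, $w_u(y_i^*)\to w_u(x^*)$ for each $u$. Both families of
  weights have sum $1$, so \eqref{eq:supp} gives
  \[
    \norm{Sy_i^*-Sx^*}\leq
    2(M+1)\sum_u\max\{w_u(x^*)-w_u(y_i^*),0\}.
  \]
  The terms of this sum tend to zero and are dominated by the summable
  family $(w_u(x^*))$. Hence the sum tends to zero.
\end{proof}

\begin{lemma}\label{lm:K}
  Let $\eps$ and $S$ be as in Lemma~\ref{lm:S}, and let $K=S^{-1}$. Then
  $K$ is admissible and ultramaximal, $K\subset J_\eps$, and
  \begin{equation}\label{eq:gap1}
    \sup_{w^*\in X^*}\nu_K(x^{**},w^*)\geq
    -\frac{\eps}{\max\{1,\norm{x^{**}}\}},\qquad\forall x^{**}\in X^{**}.
  \end{equation}
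\end{lemma}
\begin{proof}
  We refer to the items of Lemma~\ref{lm:S}. Item 1 gives
  $K\subset J_\eps$, hence A3 and
  \begin{equation}\label{eq:bd}
    \big|\,\norm{x}-\norm{x^*}\,\big|\leq1,\qquad\forall(x,x^*)\in K.
  \end{equation}
  Item 2 is A1. By \eqref{eq:bd} and item 4, $S$ is norm continuous, which
  gives A2. For a net as in A4 we have $x_i=Sx_i^*$ and
  \[
    \inner{Sx_i^*-Sx^*}{x_i^*-x^*}
    =\inner{x_i}{x_i^*}-\inner{x_i}{x^*}-\inner{Sx^*}{x_i^*-x^*}.
  \]
  The last term tends to zero because $Sx^*\in X$, so the upper limit of
  the right-hand side is at most $0$. By item 4, $x_i\to Sx^*$ in norm.
  Thus $x^{**}=Sx^*$, and A4 holds.

  If $(x^{**},x^*)$ is monotonically related to $K$, then
  $\inner{S(x^*+tv^*)-x^{**}}{v^*}\geq0$ for all $v^*\in X^*$ and $t>0$.
  Letting $t\to0$ we get $x^{**}=Sx^*$. So $K$ is ultramaximal.

  Finally, let $(x,x^*)\in K$ and $w^*\in X^*$. By \eqref{eq:four},
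  \[
    \inner{x-x^{**}}{x^*-w^*}\geq r(x^{**},x^*)-r(x,x^*)-r(x^{**},w^*).
  \]
  If $\big|\,\norm{x^{**}}-\norm{x^*}\,\big|\geq1$, then
  $r(x^{**},x^*)\geq1/2\geq r(x,x^*)$. Otherwise item 1 gives
  $r(x,x^*)\leq\eps/\max\{1,\norm{x^{**}}\}$. Since $r(x^{**},w^*)$ can be
  made arbitrarily small, \eqref{eq:gap1} follows.
\end{proof}

\begin{theorem}\label{th:main}
  Let $X$ be a real Banach space and $\eps>0$. There is a maximal monotone
  operator $K\subset J_\eps$ with $D(K)=X$ such that, for every monotone
  $T:X\tos X^*$, the following are equivalent:
  \begin{enumerate}
  \item $R(T(\cdot+z_0)+K)=X^*$ for all $z_0\in X$,
  \item $T$ is closed and $R(T+\mu K)=X^*$ for all $\mu>0$,
  \item $T$ is maximal monotone of type NI.
  \end{enumerate}
  When they hold, $(T(\cdot+z_0)+\mu K)^{-1}$ is a single-valued norm
  continuous map from $X^*$ to $X$, for all $z_0\in X$ and $\mu>0$.
\end{theorem}
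\begin{proof}
  We may assume $\eps\leq1/2$. Take $K=S^{-1}$ from Lemma~\ref{lm:K}; it is
  maximal monotone, and $D(K)=X$ by Lemma~\ref{lm:onto}. If item 3 holds,
  then $T$ is closed, and Lemma~\ref{lm:onto} applies to
  $\mu^{-1}T(\cdot+z_0)$. This gives items 1 and 2 and the last assertion.

  Assume item 1, and let $(z_0,z_0^*)\in X\times X^*$ be monotonically
  related to $T$. There is $k\in X^*$ with $z_0^*-k\in T(Sk+z_0)$. Then
  $\inner{Sk}{-k}\geq0$, so $k=0$ and $Sk=0$ by item 3 of Lemma~\ref{lm:S}.
  Hence $(z_0,z_0^*)\in T$, and $T$ is maximal monotone. By item 1 of
  Proposition~\ref{pr:nu} and \eqref{eq:gap1}, for every $z_0\in X$,
  \[
    \nu_T(x^{**},x^*)=\nu_{T(\cdot+z_0)}(x^{**}-z_0,x^*)
    \leq\frac{\eps}{\max\{1,\norm{x^{**}-z_0}\}}.
  \]
  Letting $\norm{z_0}\to\infty$, we see that $T$ is of type NI.

  Assume item 2, and let $(z,z^*)\in X\times X^*$ be monotonically related
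  to $T$. Fix $k\in K(z)$. Given $\mu>0$, write $z^*+\mu k=y^*+\mu l$ with
  $y^*\in T(y)$ and $l\in K(y)$. Then
  \[
    0\leq\inner{y-z}{y^*-z^*}=-\mu\inner{y-z}{l-k},
  \]
  so $y=z$ by A1. Now \eqref{eq:bd} gives
  $\norm{y^*-z^*}\leq2\mu(\norm{z}+1)$. As $\mu$ is arbitrary and $T$ is
  closed, $(z,z^*)\in T$. So $T$ is maximal monotone. Applying item 1 of
  Proposition~\ref{pr:nu} to $\mu^{-1}T$ and using \eqref{eq:gap1}, we get
  $\nu_T\leq\mu\eps$ for all $\mu>0$. Hence $T$ is of type NI.
\end{proof}

Since $K\subset J_\eps$, item 1 strengthens condition 3 of
Theorem~\ref{th:mas}. It also suffices to check it for one value of $\eps$.

\begin{corollary}\label{cr:ultra}
  Every real Banach space carries an ultramaximal monotone operator $K$
  with $D(K)=X$ and $R(K)=X^*$ which is bounded on bounded sets.
\end{corollary}
\begin{proof}
  Take $K=S^{-1}$ and combine Lemmas~\ref{lm:onto} and~\ref{lm:K} with
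  \eqref{eq:bd}.
\end{proof}

\section{Surjectivity without translations}
\label{sec:wcg}

To dispense with both $z_0$ and $\mu$, we need a single-valued perturbation
for which the error in \eqref{eq:gap1} is of order higher than two in the
distance from $x^{**}$ to $X$.

\begin{lemma}\label{lm:wcg}
  Let $X$ be a closed subspace of a WCG space. There are an admissible,
  norm-to-weak$^*$ continuous map $K:X\to X^*$ and a constant $C$ such that
  \begin{equation}\label{eq:gap2}
    \sup_{w^*\in X^*}\nu_K(x^{**},w^*)\geq-C\dist(x^{**},X)^3,
    \qquad\forall x^{**}\in X^{**}.
  \end{equation}
\end{lemma}
\begin{proof}
  Suppose first that $X$ itself is WCG. The statement is invariant under
  equivalent renorming, so we use the norm of Theorem~\ref{th:renorm}. Then
  $J$ is single-valued, norm-to-weak$^*$ continuous and strictly monotone.

  \smallskip\noindent\emph{Definition of $K$.}
  Let $W\subset X$ be convex, symmetric and weakly compact, with dense
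  span. Let $\sigma(\xi)=\max_{v\in W}\inner{v}{\xi}\geq0$ for
  $\xi\in X^*$. For $n\geq0$ and $y\in X^{**}$ put
  \begin{equation}\label{eq:dn}
    d_n(y)=\dist(y,nW)=\sup_{\xi\in X^*,\ \norm{\xi}\leq1}
    \big(\inner{y}{\xi}-n\sigma(\xi)\big).
  \end{equation}
  The second equality follows by separating $y$ from the weak$^*$ compact
  convex sets $nW+\rho B_{X^{**}}$ with $0\leq\rho<d_n(y)$. Both $d_n$ and
  $\sigma$ are weak$^*$ lower semicontinuous. Also $d_0(y)=\norm{y}$, and
  $d_n(y)$ decreases to $\dist(y,X)$.

  For $x\in X$ the supremum in \eqref{eq:dn} is attained, by weak$^*$
  compactness. Suppose $d_n(x)>0$, and let $v$ be a point of $nW$ nearest
  to $x$. Any maximizer $\xi$ satisfies $\inner{x-v}{\xi}\geq\norm{x-v}$,
  so it is the derivative of the norm at $x-v$. Denote this unique
  maximizer by $\zeta_n(x)$. If $d_n(x)=0$, put $\zeta_n(x)=0$. In both
  cases
  \begin{equation}\label{eq:zeta}
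    \norm{\zeta_n(x)}\leq1,\qquad
    \inner{x}{\zeta_n(x)}=d_n(x)+n\sigma(\zeta_n(x)).
  \end{equation}
  Define
  \[
    a_n(y)=d_n(y)^2-d_{n+1}(y)^2\geq0,\qquad
    A(x)=\sum_{n\geq0}a_n(x)\zeta_n(x),\qquad K=J+A.
  \]

  \smallskip\noindent\emph{Proof of A2 and A3.}
  If $x_j\to x$ in norm, every weak$^*$ cluster point of $\zeta_n(x_j)$ is
  a maximizer in \eqref{eq:dn} for $x$. So $\zeta_n$ is norm-to-weak$^*$
  continuous where $d_n>0$, and $a_n\zeta_n$ is so everywhere. The terms of
  $A(x)$ with $n\geq N$ have total norm at most $d_N(x)^2$. As $d_N$ is
  $1$-Lipschitz and $d_N(x)\to0$, the map $A$ is norm-to-weak$^*$
  continuous. Moreover, for $x\in X$,
  \begin{equation}\label{eq:tail}
    \sum_{n\geq N}a_n(x)d_n(x)\geq\int_0^{d_N(x)}2t^2\,dt=\frac23d_N(x)^3.
  \end{equation}
  Together with \eqref{eq:zeta}, this gives
  \begin{equation}\label{eq:coer}
    \inner{x}{K(x)}\geq\norm{x}^2+\frac23\norm{x}^3,\qquad
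    \norm{K(x)}\leq\norm{x}+\norm{x}^2,
  \end{equation}
  and A3 follows.

  \smallskip\noindent\emph{Proof of A1 and \eqref{eq:gap2}.}
  Let $y\in X^{**}$ and $\eta\geq0$. Suppose that $\norm{\xi_n}\leq1$ and
  $\inner{y}{\xi_n}-n\sigma(\xi_n)\geq d_n(y)-\eta$ for all $n$, and put
  $\xi=\sum_n a_n(y)\xi_n$. For $x\in X$ write
  \[
    h_n=d_n(x)-d_n(y),\qquad s_n=d_n(x)+d_n(y).
  \]
  By \eqref{eq:dn} and \eqref{eq:zeta},
  $\inner{x-y}{\zeta_n(x)}\geq h_n$ and $\inner{x-y}{\xi_n}\leq h_n+\eta$.
  Hence
  \[
    \inner{x-y}{A(x)-\xi}\geq
    \sum_{n\geq0}h_n\big(h_ns_n-h_{n+1}s_{n+1}\big)-\eta\norm{y}^2.
  \]
  Since $0\leq s_{n+1}\leq s_n$ and $2h_nh_{n+1}\leq h_n^2+h_{n+1}^2$, the
  $n$-th term is at least $\frac12h_n^2s_n-\frac12h_{n+1}^2s_{n+1}$. As
  $h_n^2s_n\to\dist(y,X)^3$, we conclude that
  \begin{equation}\label{eq:cubic}
    \inner{x-y}{A(x)-\xi}\geq-\frac12\dist(y,X)^3-\eta\norm{y}^2,
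    \qquad\forall x\in X.
  \end{equation}
  For $y\in X$, the choice $\eta=0$, $\xi_n=\zeta_n(y)$ shows that $A$ is
  monotone. So $K$ satisfies A1. For arbitrary $y$ and $\eta>0$, choose the
  $\xi_n$ as above, and $j^*\in X^*$ with $r(y,j^*)\leq\eta$. By
  \eqref{eq:four}, $\inner{x-y}{J(x)-j^*}\geq-\eta$ for all $x\in X$.
  Adding this to \eqref{eq:cubic} and letting $\eta\to0$ gives
  \eqref{eq:gap2} with $C=1/2$.

  \smallskip\noindent\emph{Proof of A4.}
  Let $(x_i,K(x_i))$ be a net as in A4, with $\norm{x_i}\leq M$. It
  suffices to obtain the conclusion along some subnet of any given subnet.
  By Tychonoff's theorem we may therefore assume that, for each $n$,
  \[
    d_n(x_i)\to\rho_n,\qquad \zeta_n(x_i)\to\xi_n\ \text{ weak}^*,\qquad
    J(x_i)\to j^*\ \text{ weak}^*.
  \]
  The sequence $\rho_n$ decreases to some $\rho\geq0$, and
  $d_n(x^{**})\leq\rho_n$. Put $b_n=\rho_n^2-\rho_{n+1}^2$ and
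  $\xi=\sum_n b_n\xi_n$.

  For $n\geq1$, \eqref{eq:zeta} gives $\sigma(\zeta_n(x_i))\leq M/n$, and
  hence $\sigma(\xi_n)\leq M/n$. So, for $v\in W$, the terms with $n\geq N$
  contribute at most $M^3/N$ in absolute value to $\inner{v}{A(x_i)}$ and
  to $\inner{v}{\xi}$. Thus $A(x_i)\to\xi$ pointwise on $W$. This net is
  bounded and $W$ has dense span, so the convergence is weak$^*$. Therefore
  $x^*=j^*+\xi$.

  By \eqref{eq:zeta}, \eqref{eq:tail} and \eqref{eq:dn}, for every $N$,
  \begin{align*}
    \liminf_i\inner{x_i}{A(x_i)}
    &\geq\sum_{n<N}b_n\big(\rho_n+n\sigma(\xi_n)\big)+\frac23\rho_N^3\\
    &\geq\sum_{n<N}b_n\inner{x^{**}}{\xi_n}+\frac23\rho^3 .
  \end{align*}
  Letting $N\to\infty$, the lower limit is at least
  $\inner{x^{**}}{\xi}+\frac23\rho^3$. Also
  $\inner{x_i}{J(x_i)}\to\rho_0^2$, while $\norm{j^*}\leq\rho_0$ and
  $\norm{x^{**}}\leq\rho_0$. The hypothesis of A4 now yields
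  \[
    \rho_0^2+\frac23\rho^3\leq\inner{x^{**}}{j^*}
    \leq\norm{x^{**}}\rho_0\leq\rho_0^2 .
  \]
  Hence $\rho=0$ and $\norm{x^{**}}=\rho_0$. Since
  $\dist(x^{**},X)\leq\rho$, we have $x^{**}\in X$. So $x_i\to x^{**}$
  weakly and $\norm{x_i}\to\norm{x^{**}}$. Local uniform convexity gives
  norm convergence, and then $x^*=K(x^{**})$ by continuity.

  \smallskip\noindent\emph{Subspaces.}
  Let $\iota:X\to Y$ be the inclusion in a WCG space $Y$, renormed as
  above. Let $K_Y$ be the map just constructed on $Y$, and put
  $K=\iota^*K_Y\iota$. It inherits A1, A2 and \eqref{eq:coer}, hence A3.
  For a net as in A4, any subnet has a further subnet along which
  $K_Y(x_i)$ converges weak$^*$ to an extension of $x^*$. By A4 for $K_Y$,
  this subnet of $(x_i)$ converges in norm. As $X$ is closed and $K$ is
  continuous, A4 holds for $K$. Finally, \eqref{eq:gap2} follows from
  \[
    \nu_K(x^{**},\iota^*w^*)\geq\nu_{K_Y}(\iota^{**}x^{**},w^*),\qquad
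    \dist(\iota^{**}x^{**},Y)\leq\dist(x^{**},X). \qedhere
  \]
\end{proof}

\begin{theorem}\label{th:minty}
  Let $X$ be a closed subspace of a WCG space; for instance, let $X$ be
  separable. There is a strictly monotone, norm-to-weak$^*$ continuous
  bijection $K:X\to X^*$ such that, for every monotone $T:X\tos X^*$, the
  following are equivalent:
  \begin{enumerate}
  \item $R(T+K)=X^*$,
  \item $T$ is maximal monotone of type NI.
  \end{enumerate}
  When they hold, $(T+K)^{-1}$ is single-valued and norm continuous.
\end{theorem}
\begin{proof}
  Take $K$ from Lemma~\ref{lm:wcg}. Lemma~\ref{lm:onto} shows that item 2
  implies item 1 and the last assertion. With $T=0$ it shows that $K$ is
  bijective.

  Assume item 1, and let $(z,z^*)\in X\times X^*$ be monotonically related
  to $T$. Write $z^*+K(z)=y^*+K(y)$ with $(y,y^*)\in T$. Then
  $\inner{y-z}{K(y)-K(z)}\leq0$, so $y=z$ and $y^*=z^*$. Hence $T$ is
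  maximal monotone.

  By item 1 of Proposition~\ref{pr:nu} and \eqref{eq:gap2},
  \[
    \nu_T(x^{**},x^*)\leq C\dist(x^{**},X)^3,\qquad
    \forall(x^{**},x^*)\in X^{**}\times X^*.
  \]
  Suppose that $\nu=\nu_T(x^{**},x^*)>0$ at some point. For $y\in X$ and
  $0<t<1$ we have $\dist((1-t)y+tx^{**},X)=t\dist(x^{**},X)$. So item 2 of
  Proposition~\ref{pr:nu} gives
  \[
    t^2\nu/2\leq Ct^3\dist(x^{**},X)^3,\qquad\forall t\in(0,1),
  \]
  which is false for small $t$. Therefore $T$ is of type NI.
\end{proof}

Some hypothesis on $X$ is necessary in Theorem~\ref{th:minty}.

\begin{proposition}\label{pr:card}
  Suppose that $X^*$ has larger cardinality than $X$, as is the case for
  $X=\ell^\infty$. There is no operator $K:X\tos X^*$ such that a closed
  monotone $T$ is maximal monotone of type NI if and only if $R(T+K)=X^*$.
\end{proposition}
\begin{proof}
  Suppose that $K$ is such an operator. Taking $T=0$ gives $R(K)=X^*$. By
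  cardinality, some $K(x_0)$ contains two distinct points $k_1,k_2$. The
  operator
  \[
    T=\{x_0\}\times\{x^*\;|\;\norm{x^*}\geq\norm{k_1-k_2}/2\}
  \]
  is closed and monotone, but not maximal. For every $z^*\in X^*$, one of
  $z^*-k_1$, $z^*-k_2$ lies in $T(x_0)$. So $R(T+K)=X^*$, a contradiction.
\end{proof}

This obstruction concerns maximality. We leave open whether, in an
arbitrary Banach space, a single equation $R(T+K)=X^*$ with $K$ monotone
can detect type NI among operators already known to be maximal monotone.

\section{Type NI and reflexivity}
\label{sec:refl}

Our last result shows that, outside reflexive spaces, no monotone
perturbation works for all maximal monotone operators.

\begin{theorem}\label{th:refl}
  For a real Banach space $X$ the following are equivalent:
  \begin{enumerate}
  \item $X$ is reflexive,
  \item every maximal monotone $T:X\tos X^*$ is of type NI,
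  \item there is a monotone $K:X\tos X^*$ such that $R(T+K)=X^*$ for every
    maximal monotone $T$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  If $T$ is maximal monotone, then $\nu_T\leq0$ on $X\times X^*$. So item 1
  implies item 2. By Theorem~\ref{th:main}, item 2 implies item 3.

  Suppose that item 3 holds and $X$ is not reflexive. Taking
  $T=\{z\}\times X^*$ shows that $D(K)=X$. A monotone operator is locally
  bounded at interior points of its domain~\cite{Roc69}. So there are
  $\delta,M>0$ such that $\norm{k}\leq M$ whenever $k\in K(x)$ and
  $\norm{x}\leq\delta$.

  Take $(x_n)$ and $(f_n)$ from Theorem~\ref{th:james}, rescaled so that
  $\norm{x_n}\leq\delta$, and put $x_n^*=-f_n-f_{n+1}$. Then
  $\inner{x_n}{x_m^*}$ equals $-2$, $-1$ or $0$ according as $m<n$, $m=n$
  or $m>n$. Consequently
  \[
    \inner{x_n-x_m}{x_n^*-x_m^*}=0,\qquad\forall m,n.
  \]
  By Zorn's lemma, some maximal monotone $T$ contains all the pairs
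  $(x_n,x_n^*)$. Choose $k_n\in K(x_n)$, and let $(x^{**},x^*,w^*)$ be a
  weak$^*$ cluster point of $(x_n,x_n^*,k_n)$ in
  $X^{**}\times X^*\times X^*$. We have $\inner{x_n}{x^*}=0$ for all $n$,
  and hence $\inner{x^{**}}{x^*}=0$.

  For $(y,y^*)\in T$,
  \[
    0\leq\inner{y-x_n}{y^*-x_n^*}
    =\inner{y}{y^*}-\inner{y}{x_n^*}-\inner{x_n}{y^*}-1.
  \]
  Passing to the cluster point gives $\inner{y-x^{**}}{y^*-x^*}\geq1$. Thus
  $\nu_T(x^{**},x^*)\geq1$. Similarly, for $(x,k)\in K$,
  \[
    0\leq\inner{x-x_n}{k-k_n}\leq\inner{x}{k-k_n}-\inner{x_n}{k}+\delta M,
  \]
  and so
  $\inner{x-x^{**}}{k-w^*}\geq\inner{x^{**}}{w^*}-\delta M\geq-2\delta M$.
  Thus $\nu_K(x^{**},w^*)\geq-2\delta M$.

  For $\lambda>2\delta M$, the operator $\lambda T$ is maximal monotone and
  \[
    \nu_{\lambda T}(x^{**},\lambda x^*)+\nu_K(x^{**},w^*)>0.
  \]
  By item 1 of Proposition~\ref{pr:nu}, $R(\lambda T+K)\neq X^*$. This
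  contradicts item 3.
\end{proof}

\appendix

\section{Proofs of Theorems~\ref{th:df} and~\ref{th:james}}
\label{ap:a}

\begin{proof}[Proof of Theorem~\ref{th:df}]
  Write $F=\{(y_j,y_j^*)\;|\;1\leq j\leq m\}$. For $\lambda$ in the unit
  simplex of $\R^m$ put
  \[
    x_\lambda=\sum_j\lambda_jy_j,\qquad
    g_j(\lambda)=\inner{y_j-x_\lambda}{y_j^*-\phi(x_\lambda)}.
  \]
  The functions $g_j$ are continuous, and
  \[
    \sum_j\lambda_jg_j(\lambda)
    =\frac12\sum_{j,l}\lambda_j\lambda_l\inner{y_j-y_l}{y_j^*-y_l^*}\geq0.
  \]
  Let $g_j^-=\max\{-g_j,0\}$. If item 1 failed, then $\sum_lg_l^-$ would be
  positive on the whole simplex. Brouwer's theorem would give $\lambda$
  with $\lambda_j=g_j^-(\lambda)/\sum_lg_l^-(\lambda)$ for all $j$. At this
  point $\sum_j\lambda_jg_j(\lambda)<0$, a contradiction. For item 2,
  repeat the argument with $x_\lambda^*=\sum_j\lambda_jy_j^*$ and
  $g_j(\lambda)=\inner{y_j-\psi(x_\lambda^*)}{y_j^*-x_\lambda^*}$.
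\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:james}]
  We use Helly's lemma: if $E$ is a Banach space and $\Phi\in E^{**}$, then
  on any finite subset of $E^*$ the functional $\Phi$ agrees with an
  element of $E$ of norm at most $\norm{\Phi}+1$.

  Take $e\in X^{**}\setminus X$, and $\Theta\in X^{***}$ which vanishes on
  $X$ and satisfies $\Theta(e)=1$. Proceed by induction on $n$. Choose
  $f_n\in X^*$ of norm at most $\norm{\Theta}+1$ which agrees with $\Theta$
  at $e,x_1,\dots,x_{n-1}$. Then choose $x_n\in X$ of norm at most
  $\norm{e}+1$ which agrees with $e$ at $f_1,\dots,f_n$. These sequences
  have the required properties.
\end{proof}

\end{document}
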